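\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{theorema}{Theorem~A}
\newtheorem*{theoremb}{Theorem~B}

\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\LLL{\mathcal{L}}
\def\PPP{\mathcal{P}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of super-fast spreading]
{A short proof of super-fast spreading\\
on translation surfaces\\
and in rational polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beck and Chen that geodesic flow on every translation surface,
and hence billiard flow in every rational polygon, exhibits super-fast spreading.
The proof combines embedded rectangles with the parallelogram law and the intermediate value theorem,
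and gives an explicit constant.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{sec1}

Consider a billiard table in the shape of a rational polygon, that is, one whose angles all lie in $\pi\mathbb{Q}$.
Reflecting the table instead of the orbit, an idea of K\"{o}nig and Sz\"{u}cs~\cite{KS13} and of Fox and Kershner~\cite{FK36},
turns each billiard orbit into a straight line on a translation surface.
This is a compact connected surface obtained from finitely many plane polygons by gluing their sides in pairs by translations.
The corners of the polygons give the \textit{vertices} of the surface,
and a \textit{saddle connection} is a straight segment with a vertex at each end and none in between.
We call a half-infinite geodesic \textit{regular} if it contains no vertex.

Density of geodesics was settled in 1975 by Katok and Zemlyakov~\cite{KZ75}; see also \cite[Section~1]{MT02}.

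\begin{theorema}
If a translation surface has no saddle connection in the direction~$\theta$,
then every regular geodesic in the direction $\theta$ is dense.
\end{theorema}

This excludes only countably many directions.
Uniformity lies deeper, and was established in 1986 by Kerckhoff, Masur and Smillie~\cite{KMS86}.

\begin{theoremb}
On any translation surface, almost every direction has the property that all its regular geodesics are uniformly distributed.
\end{theoremb}

Quantitative forms of Theorem~B were found by Vorobets~\cite{vorobets97} and by Athreya and Forni~\cite{AF08}.
In 2022, Beck and Chen~\cite{BC22} showed that, for most directions,
a geodesic segment of length a constant times $N$ already gives every square of side length $1/N$ nearly its fair share of time.
They call this \textit{super-fast spreading}.
The order of magnitude is optimal.
On the unit torus, for instance, the squares of side length $1/N$ that meet a segment of length $T\ge1$ cover an area $O(T/N)$,
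so the segment cannot meet them all unless $T$ has order at least~$N$.

Our purpose is to give a short proof of their theorem, in the following form.
Here $\lambda$ is Lebesgue measure on $[0,2\pi)$, geodesics have unit speed,
and $C^\star=C^\star(\PPP)\ge1$ is the effective constant in the bound for saddle connections recalled in Lemma~\ref{lem2.1}.

\begin{thm}\label{thm1}
Let $\PPP$ be a translation surface of area~$1$, let $0<\eps<1$, and put
\begin{equation}\label{eq1.1}
\delta=\frac{\eps}{16C^\star},
\quad
k=\lceil8\delta^{-7}\rceil,
\quad
C=C(\PPP;\eps)=2^{2k+1}\delta^{-4}.
\end{equation}
For every real number $N\ge1$, there is a set $\Gamma=\Gamma(\PPP;N;\eps)\subset[0,2\pi)$ with $\lambda(\Gamma)\ge(1-\eps)2\pi$ such that
\begin{equation}\label{eq1.2}
\frac{(1-\eps)T}{N^2}<\vert\{0\le t\le T:\LLL_\theta(t)\in Q\}\vert<\frac{(1+\eps)T}{N^2}
\end{equation}
for every $\theta\in\Gamma$, every regular geodesic $\LLL_\theta(t)$, $t\ge0$, in the direction~$\theta$,
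every square $Q$ of side length $1/N$ on~$\PPP$, and every $T\ge CN$.
\end{thm}

The case where $N$ is an integer and $T=CN$ is \cite[Theorem~1]{BC22}.
For fixed $\PPP$, we have $\log C=O(\eps^{-7})$, whereas the constant in \cite[(7.13)]{BC22} has logarithm of order at least~$\eps^{-9}$.
The statement for billiards follows by unfolding, as explained at the end of Section~\ref{sec4}.

The idea is to average the indicator function of $Q$ twice along the flow, over a suitable time~$\tau$.
The parallelogram law supplies a value of $\tau$ for which this double average is nearly constant on rectangles of area~$\delta$,
one for each starting point.
At most $1/\delta$ of these rectangles can be disjoint, so the double average has only boundedly many essentially different values.
Since it varies continuously along a dense geodesic, it is nearly constant on the whole surface.

Two results are quoted without proof.
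One is Theorem~A.
The other is Lemma~\ref{lem2.1}, due to Masur and Vorobets, which Beck and Chen also quote.
We use nothing that is proved in~\cite{BC22}, but several ideas come from there:
thickening geodesic segments after discarding directions close to saddle connections,
the preliminary upper bound called anti-crowdedness,
choosing a scale by a telescoping sum of squares,
and counting strips that carry different densities.
The simplification comes from averaging the test function along the flow,
where \cite{BC22} counts the crossing points of one geodesic in nested partitions of the edges.
This removes the interval exchange transformation, the partitions and their shifts, and the division into cases.
The use of thick rectangles and of intermediate values of ergodic averages is also in the spirit of
Boshernitzan's criterion for unique ergodicity \cite{bosh85,veech87,bosh92},
and summation over scales appears in the criterion of Trevi\~{n}o~\cite{trevino14}.
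The estimate \eqref{eq3.2} is of Denjoy--Koksma type, and the identity \eqref{eq3.5} is a standard device for the mean ergodic theorem.

\section{Saddle connections and rectangles}\label{sec2}

From now on, $\PPP$, $\eps$ and $N$ are fixed, and $\delta$, $k$ and $C$ are given by \eqref{eq1.1}.
Note that $\delta<1/16$.

The following bound is due to Masur~\cite{masur90}.
Vorobets~\cite{vorobets97} proved it with an effective constant.

\begin{lem}\label{lem2.1}
There is an effectively computable constant $C^\star=C^\star(\PPP)\ge1$ such that, for every $T>0$,
the saddle connections of $\PPP$ of length at most $T$ have at most $C^\star T^2$ distinct directions.
\end{lem}

Relative to a direction~$\theta$, a segment of length $\ell$ and direction $\phi$ has \textit{width} $\ell\vert\sin(\theta-\phi)\vert$.
We say that a scale $\tau\ge1$ is \textit{good} for $\theta$
if every saddle connection of length at most $4\tau$ has width at least~$\delta/\tau$, and that it is \textit{bad} otherwise.

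\begin{lem}\label{lem2.2}
For every $\tau\ge1$, the directions for which $\tau$ is bad form a set of measure at most~$\pi\eps$.
\end{lem}

\begin{proof}
Let $\phi_1,\ldots,\phi_n$ be the directions of the saddle connections of length at most~$4\tau$.
Let $\ell_i$ be the least length of a saddle connection in the direction~$\phi_i$, and number the directions so that $\ell_1\le\ldots\le\ell_n$.
By Lemma~\ref{lem2.1}, we have $i\le C^\star\ell_i^2$ and $n\le16C^\star\tau^2$, so that
\begin{displaymath}
\sum_{i=1}^n\frac{1}{\ell_i}\le\sum_{i=1}^n\sqrt{\frac{C^\star}{i}}\le2\sqrt{C^\star n}\le8C^\star\tau.
\end{displaymath}
If $\tau$ is bad for~$\theta$, then $\vert\sin(\theta-\phi_i)\vert<\delta/(\tau\ell_i)$ for some~$i$.
For a given~$i$, this confines $\theta$ to a set of measure at most $2\pi\delta/(\tau\ell_i)$.
The total is at most $16\pi C^\star\delta=\pi\eps$.
\end{proof}

Now fix a direction~$\theta$, and regard it as vertical.
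Let $F_t$ denote the flow in this direction, and let $X$ be the set of starting points of regular geodesics in this direction.
The complement of $X$ consists of the vertices and the finitely many vertical geodesics that run into them.
Hence $X$ contains almost every point of~$\PPP$, and almost every point of each horizontal segment.
For $t\ge0$, the map $F_t$ takes $X$ into itself and preserves area.

\begin{lem}\label{lem2.3}
Suppose that $\tau$ is good for~$\theta$.
Then every $x\in X$ lies on an open horizontal segment $I_x$ of length $\delta/\tau$
such that the map $(y,t)\mapsto F_ty$ is defined and injective on $I_x\times[0,3\tau]$.
\end{lem}

\begin{proof}
The segment $F_tx$, $0\le t\le3\tau$, is compact and contains no vertex.
So for some $\alpha<0<\beta$, there is a map $\Psi$ from the plane strip $(\alpha,\beta)\times[0,3\tau]$ to~$\PPP$
which avoids the vertices, is locally a translation, and satisfies $\Psi(0,t)=F_tx$.
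Take $(\alpha,\beta)$ maximal, allowing infinite endpoints.

Suppose that $\beta-\alpha<\delta/\tau$.
Being Lipschitz, $\Psi$ extends continuously to the closed strip.
By maximality, each of the two vertical sides contains a point that is mapped to a vertex.
The segment joining these two points is mapped to a saddle connection of width less than $\delta/\tau$
and length at most $3\tau+\delta/\tau\le4\tau$.
This is impossible, as $\tau$ is good.
Hence $(\alpha,\beta)$ contains an open interval $I$ of length $\delta/\tau$ with $0\in I$.

Suppose next that two distinct points of $I\times[0,3\tau]$ have the same image.
The segment joining them is mapped to a closed geodesic of width less than $\delta/\tau$ and length at most~$4\tau$.
Slide this geodesic sideways, towards a nearest vertex, until it first meets a vertex.
It then splits into saddle connections that are parallel to it and no longer than it, and this is again impossible.
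We can therefore take $I_x=\Psi(I\times\{0\})$.
\end{proof}

In particular, when $\tau$ is good, every $x\in X$ has an associated open rectangle
\begin{displaymath}
R_x=\{F_ty:y\in I_x,\ 0<t<\tau\},
\end{displaymath}
which is embedded in $\PPP$ and has area exactly~$\delta$.

\section{Averages, anti-crowdedness and uniformity}\label{sec3}

In this section, we fix a direction $\theta$ and a square $Q$ of side length~$1/N$.
All we need of $Q$ is that it has area $N^{-2}$ and that its boundary has length at most~$4/N$.
We consider the scales
\begin{displaymath}
\tau_j=2^{j+1}\delta^{-2}N,
\quad
j=1,\ldots,2k,
\end{displaymath}
and $\tau$ always denotes one of them.
Thus
\begin{equation}\label{eq3.1}
4\delta^{-2}N\le\tau\le\delta^2CN.
\end{equation}
For a bounded Borel function $h$ on~$X$, we write $\int h$ for its integral with respect to area, and put
\begin{displaymath}
A_\tau h(x)=\frac{1}{\tau}\int_0^\tau h(F_tx)\,\dd t.
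\end{displaymath}
Let $f$ be equal to $N^2$ on $Q$ and to $0$ elsewhere, and define
\begin{displaymath}
g_\tau=A_\tau f,
\quad
u_\tau=A_\tau g_\tau,
\quad
D_\tau=g_\tau\circ F_\tau-g_\tau.
\end{displaymath}
The functions $f$, $g_\tau$ and $u_\tau$ are non-negative, and each has integral~$1$.

We first show that, at a good scale, no geodesic spends very much more than its share of time in~$Q$.

\begin{lem}\label{lem3.1}
Suppose that $\tau$ is good for $\theta$ and that $x\in X$.
Then
\begin{equation}\label{eq3.2}
\vert g_\tau(F_ty)-g_\tau(F_tx)\vert\le\delta^2,
\quad
y\in I_x\cap X,
\quad
0\le t\le2\tau,
\end{equation}
and
\begin{equation}\label{eq3.3}
g_\tau(x)\le\frac{2}{\delta}.
\end{equation}
\end{lem}

\begin{proof}
If $0\le s\le3\tau$ and $f(F_sy)\ne f(F_sx)$, then the horizontal segment $F_sI_x$ meets the boundary of~$Q$.
By Lemma~\ref{lem2.3}, the part of this boundary that lies in the strip swept out by~$I_x$
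pulls back to a subset of $I_x\times[0,3\tau]$ of length at most~$4/N$.
Projecting to the second coordinate, we see that these values of $s$ form a set of measure at most~$4/N$.
The left side of \eqref{eq3.2} is therefore at most $N^2(4/N)/\tau$, and this is at most $\delta^2$ by \eqref{eq3.1}.

Next, since $R_x$ is embedded and has area~$\delta$, every bounded Borel function $h\ge0$ satisfies
\begin{equation}\label{eq3.4}
\frac{1}{\vert I_x\vert}\int_{I_x}A_\tau h(y)\,\dd y=\frac{1}{\delta}\int_{R_x}h\le\frac{1}{\delta}\int h.
\end{equation}
Taking $h=f$, and using \eqref{eq3.2} with $t=0$, we obtain $g_\tau(x)\le\delta^{-1}+\delta^2\le2/\delta$.
\end{proof}

This bound allows us to find a good scale at which $D_\tau$ is small.

\begin{lem}\label{lem3.2}
Suppose that at least $k$ of the scales $\tau_1,\ldots,\tau_{2k}$ are good for~$\theta$.
Then one of these good scales $\tau$ satisfies $\int\vert D_\tau\vert\le\delta^3$.
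\end{lem}

\begin{proof}
We have $2g_{2\tau}=g_\tau\circ F_\tau+g_\tau$.
Since $F_\tau$ preserves area, the parallelogram law gives
\begin{equation}\label{eq3.5}
\int D_\tau^2=4\int g_\tau^2-4\int g_{2\tau}^2.
\end{equation}
Let $\tau_i$ be the smallest good scale.
The identities \eqref{eq3.5} telescope, and \eqref{eq3.3} yields
\begin{displaymath}
\sum_{j=i}^{2k}\int D_{\tau_j}^2\le4\int g_{\tau_i}^2\le\frac{8}{\delta}\int g_{\tau_i}=\frac{8}{\delta}.
\end{displaymath}
At least $k\ge8\delta^{-7}$ terms on the left come from good scales, so one of those terms is at most~$\delta^6$.
Now apply the Cauchy--Schwarz inequality.
\end{proof}

The main step converts this information in the mean into uniformity at every point.

\begin{lem}\label{lem3.3}
Suppose that $\PPP$ has no saddle connection in the direction~$\theta$, that $\tau$ is good for~$\theta$,
and that $\int\vert D_\tau\vert\le\delta^3$.
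Then
\begin{displaymath}
\vert u_\tau(x)-1\vert\le9\delta,
\quad
x\in X.
\end{displaymath}
\end{lem}

\begin{proof}
We drop the subscript~$\tau$, and show first that $u$ is nearly constant on each rectangle.
Let $x\in X$, $y\in I_x\cap X$ and $0\le t\le\tau$.
By \eqref{eq3.2} and the definitions of $D$ and~$u$,
\begin{equation}\label{eq3.6}
\vert D(F_ty)-D(F_tx)\vert\le2\delta^2
\quad\mbox{and}\quad
\vert u(F_ty)-u(F_tx)\vert\le\delta^2.
\end{equation}
The first inequality gives $A\vert D\vert(x)\le A\vert D\vert(y)+2\delta^2$.
Averaging over~$y$, and using \eqref{eq3.4} with $h=\vert D\vert$, we obtain $A\vert D\vert(x)\le3\delta^2$.
On the other hand,
\begin{equation}\label{eq3.7}
u(F_tx)-u(x)
=\frac{1}{\tau}\int_\tau^{\tau+t}g(F_sx)\,\dd s-\frac{1}{\tau}\int_0^tg(F_sx)\,\dd s
=\frac{1}{\tau}\int_0^tD(F_sx)\,\dd s,
\end{equation}
so that $\vert u(F_tx)-u(x)\vert\le A\vert D\vert(x)\le3\delta^2$.
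Together with the second inequality in \eqref{eq3.6}, this shows that
\begin{equation}\label{eq3.8}
\vert u(z)-u(x)\vert\le4\delta^2,
\quad
x\in X,
\quad
z\in R_x\cap X.
\end{equation}

Now fix $x_0\in X$.
By \eqref{eq3.7}, the function $u$ is continuous along geodesics, and so
\begin{displaymath}
J=\{u(F_tx_0):t\ge0\}
\end{displaymath}
is an interval.
We claim that its length is at most~$8\delta$.
Otherwise $J$ contains $n=\lfloor1/\delta\rfloor+1$ values $u(x_1),\ldots,u(x_n)$, any two of which differ by more than~$8\delta^2$.
By \eqref{eq3.8}, the sets $R_{x_1}\cap X,\ldots,R_{x_n}\cap X$ are then pairwise disjoint.
Their total area is $n\delta>1$, a contradiction.

Finally, let $x\in X$ be arbitrary.
By Theorem~A, the geodesic from $x_0$ enters the open set~$R_x$.
Hence \eqref{eq3.8} places $u(x)$ within $4\delta^2$ of~$J$, and so
\begin{displaymath}
\vert u(x)-u(x_0)\vert\le8\delta+4\delta^2\le9\delta.
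\end{displaymath}
Integrating over $x$ gives $\vert1-u(x_0)\vert\le9\delta$, and $x_0\in X$ was arbitrary.
\end{proof}

\section{Completing the proof}\label{sec4}

It remains to choose the directions, and to pass from the double average back to~$f$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Gamma$ be the set of directions $\theta$ in which $\PPP$ has no saddle connection,
and for which at least $k$ of the scales $\tau_1,\ldots,\tau_{2k}$ are good.
This set does not depend on~$Q$.
By Lemma~\ref{lem2.2}, the number of bad scales among $\tau_1,\ldots,\tau_{2k}$, viewed as a function of~$\theta$, has integral at most~$2k\pi\eps$.
It therefore exceeds $k$ on a set of measure at most~$2\pi\eps$.
As there are only countably many saddle connections, we have $\lambda(\Gamma)\ge(1-\eps)2\pi$.

Let $\theta\in\Gamma$, let $Q$ be a square of side length~$1/N$, let $x=\LLL_\theta(0)\in X$, and let $T\ge CN$.
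Take the good scale $\tau$ given by Lemma~\ref{lem3.2}.
By Lemma~\ref{lem3.3},
\begin{equation}\label{eq4.1}
\left\vert\int_0^Tu_\tau(F_tx)\,\dd t-T\right\vert\le9\delta T.
\end{equation}
By the definition of~$u_\tau$,
\begin{equation}\label{eq4.2}
\int_0^Tu_\tau(F_tx)\,\dd t
=\frac{1}{\tau^2}\int_0^\tau\int_0^\tau\left(\int_{a+b}^{T+a+b}f(F_tx)\,\dd t\right)\dd a\,\dd b.
\end{equation}
The inner integral is obtained from $\int_0^Tf(F_tx)\,\dd t$
by adding the integral over $[T,T+a+b]$ and subtracting the integral over $[0,a+b]$.
These two intervals have length at most~$2\tau$, so by \eqref{eq3.3} both integrals lie between $0$ and~$4\tau/\delta$.
Moreover, $4\tau/\delta\le4\delta T$ by \eqref{eq3.1}.
It now follows from \eqref{eq4.1} and \eqref{eq4.2} that
\begin{displaymath}
\left\vert\int_0^Tf(F_tx)\,\dd t-T\right\vert\le13\delta T<\eps T.
\end{displaymath}
Dividing by $N^2$ gives \eqref{eq1.2}.
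\end{proof}

For billiards, suppose that a rational polygon of area $1$ unfolds to a surface made of $m$ copies of it,
and rescale lengths by $m^{-1/2}$ to obtain a translation surface $\PPP$ of area~$1$.
A square of side length $1/N$ in the polygon lifts to $m$ squares of side length $1/(N\sqrt{m})$,
and a billiard orbit of length $T$ lifts to a geodesic segment of length $T/\sqrt{m}$ with the same initial direction.
Apply Theorem~\ref{thm1} to each of these $m$ squares, and add the results.
This gives \eqref{eq1.2} for every billiard orbit that avoids the corners and has initial direction in $\Gamma(\PPP;N\sqrt{m};\eps)$,
whenever $T\ge mCN$.

\end{document}
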